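\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Nb}{Nb}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Bp}{\textup{(B$_p$)}}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title[Consecutive squarefree powers of edge ideals]{On the Regularity and Linearity of Consecutive Squarefree Powers of Edge Ideals}
\author{Claude}
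\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a graph with matching number $\nu$. We prove that, over every field, the regularity of the squarefree power $I(G)^{[p]}$ grows by one or two when $p<\nu$ is replaced by $p+1$, and that every sequence with such increments ending at $2\nu$ occurs. In particular, a linear resolution, or any number of linear steps, is inherited by all higher squarefree powers. When the complement of $G$ is triangle-free and $p\geq3$, we characterize the linearity of $I(G)^{[p]}$ by finitely many forbidden induced subgraphs, independently of the field. For $p=2$ we show that only the characteristic $2$ can be exceptional. This answers questions of Navarra, Qureshi and Terai.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a finite simple graph with edge ideal $I=I(G)$ and matching number $\nu(G)$. The matchings of size $p$ give the generators of the $p$-th squarefree power $I^{[p]}$, which is nonzero exactly for $p\leq\nu(G)$. Bigdeli, Herzog and Zaare-Nahandi \cite{BHZ} showed that the last nonzero squarefree power has a linear resolution. Erey, Herzog, Hibi and Saeedi Madani \cite{EHHM} proved that $I^{[p+1]}$ is linearly related whenever $I^{[p]}$ is. Navarra, Qureshi and Terai \cite[Theorem~3.1]{NQT} then settled the first syzygies: $I^{[p]}$ is linearly related if and only if no induced subgraph on $2p+2$ vertices is disconnected and has a perfect matching.

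Their results on the whole resolution require the complement of $G$ to be triangle-free. Under this hypothesis they show that a linear resolution passes from $I^{[p]}$ to $I^{[p+1]}$, and they ask whether this holds for all graphs \cite[Question~6.5]{NQT}. We consider a more general problem.

\medskip
\noindent\textbf{Problem.} Determine all sequences $(\reg I(G)^{[1]},\dots,\reg I(G)^{[\nu(G)]})$.
\medskip

Our first theorem solves it, and it controls every initial part of the resolution as well. For a nonzero graded ideal $J$ put $\reg_iJ=\max\{j-l:\beta_{l,j}(J)\neq0,\ l\leq i\}$.

\begin{Main}[Theorems~\ref{Thm:steps} and~\ref{Thm:sequences}]\label{A}
For every graph $G$, every field, $1\leq p<\nu(G)$ and $i\geq0$,
\[
\reg_{i+1}I^{[p]}+1\ \leq\ \reg_iI^{[p+1]}\ \leq\ \reg_iI^{[p]}+2 .
\]
A sequence $(a_1,\dots,a_\nu)$ consists of the regularities of the squarefree powers of some graph with matching number $\nu$ if and only if $a_\nu=2\nu$ and $a_{p+1}-a_p\in\{1,2\}$ for all $p<\nu$.
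\end{Main}

Hence, if the resolution of $I^{[p]}$ is linear, or linear for $i$ steps, the same holds for all higher squarefree powers. This answers the question above.

Now let $G$ be the complement of a triangle-free graph $\Delta$. The criterion of \cite[Theorem~4.5]{NQT} for a linear resolution involves a homology group of the neighbourhood complex of $\Delta$. It is made combinatorial in \cite[Theorem~4.21]{NQT} when the $2p$-core of $\Delta$ has maximum degree at most $2p$, and \cite[Section~5]{NQT} shows that this hypothesis cannot be dropped for $p=2$. We remove it for every other exponent. The crown $Cr(m)$ is $K_{m,m}$ minus a perfect matching.

\begin{Main}[Theorems~\ref{Thm:crown} and~\ref{Thm:char}]\label{B}
Let $G$ be the complement of a triangle-free graph $\Delta$, and let $2\leq p\leq\nu(G)$.
\begin{enumerate}
\item[(a)] If $p\geq3$, then over every field $I^{[p]}$ has a linear resolution if and only if $\Delta$ has no induced $Cr(2p+1)$ and no induced $K_{2j,\,2p+2-2j}$ with $1\leq j\leq p$.
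\item[(b)] If $I^{[2]}$ has a linear resolution over some field, then it has one over every field of characteristic different from $2$.
\end{enumerate}
\end{Main}

This answers both parts of \cite[Question~6.6]{NQT}. For $p\geq 3$ we also compute the entire nonlinear strand when $I^{[p]}$ is linearly related.

The regularity of squarefree powers was previously determined for special classes, such as forests \cite{EH,CFL}. The general bound $\reg I^{[p]}\leq\nu(G)+p$ was proposed in \cite{EHHM}, proved for several classes in \cite{SF}, and proved in general by Hibi and Seyed Fakhari \cite{HS}; it is also a consequence of Theorem~\ref{A}. For ordinary powers, the Nevo--Peeva conjecture was recently proved in \cite{D,Ha}, and Dupont Garc\'ia and Mart\'inez-Bernal \cite{DM} found a formula for $\reg I^q$ whose increments are $1$ or $2$. That formula bounds $\reg I^{[p]}$ from above, but does not compare consecutive squarefree powers.

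Our proof of Theorem~\ref{A} studies vertex sets in which prescribed vertices are covered by every maximum matching. Its last step is a filtration by the edges of $G$, as in Banerjee's method \cite{Ban}. It relies on the bound $\reg(I^{[p+1]}:x_ax_b)\leq\reg I^{[p]}$ for an edge $\{a,b\}$, whose case $p=1$ is the squarefree analogue of a result of Banerjee and Nevo \cite{BN}. The proof of Theorem~\ref{B} starts from the double complex of \cite{NQT}.

Section~\ref{Sec1} fixes the notation, and Section~\ref{Sec2} contains the two main estimates. Theorems~\ref{A} and~\ref{B} are proved in Sections~\ref{Sec3} and~\ref{Sec4}. Section~\ref{Sec5} states what remains open.

\section{Preliminaries}\label{Sec1}

Throughout, $K$ is a field, $G$ is a graph on $V$, and $I=I(G)\subset K[x_v:v\in V]$. We write $W+u$ and $W-u$ for $W\cup\{u\}$ and $W\setminus\{u\}$, and $N_G(u)$ for the set of neighbours of $u$.

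\subsection{Matchings}
For $W\subseteq V$ let $\nu(W)$ be the matching number of the induced subgraph $G_W$, and put
\[
D(W)=\{w\in W:\nu(W-w)=\nu(W)\}.
\]
The vertices of $W\setminus D(W)$ are \emph{essential} in $W$. The following facts belong to the Gallai--Edmonds theory \cite[Chapter~3]{LP}; we include their short proofs.

\begin{Lemma}\label{Lem:match}
Let $W\subseteq V$.
\begin{enumerate}
\item For $u\notin W$, we have $\nu(W+u)=\nu(W)+1$ if and only if $u$ has a neighbour in $D(W)$. In this case $D(W+u)\subseteq D(W)$.
\item If $W'\subseteq W$ and $\nu(W')=\nu(W)$, then $D(W')\subseteq D(W)$.
\item If $A\subseteq W\setminus D(W)$ and $w\in D(W)$, then $\nu((W-w)\setminus A)=\nu(W\setminus A)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A matching of size $\nu(W)+1$ in $W+u$ is an edge $\{u,w\}$ together with a matching of size $\nu(W)$ in $W-w$. This gives (1), and (2) is clear.

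For (3), let $M$ be a maximum matching of $G_W$ missing $w$, and let $M'$ be a maximum matching of $G_{W\setminus A}$. We may assume that $M'$ covers $w$. The component of $w$ in $M\triangle M'$ is a path $P$ starting with an edge of $M'$. Since $M$ is maximum, $P$ ends with an edge of $M$, at a vertex $x$. The maximum matching $M\triangle P$ misses $x$, so $x\notin A$. The other vertices of $P$ are covered by $M'$, so they avoid $A$ too. Thus $M'\triangle P$ is a matching of size $|M'|$ in $(W-w)\setminus A$.
\end{proof}

\subsection{Convex families}
A family $\cF$ of subsets of $V$ is \emph{convex} if it contains every set lying between two of its members. It is then a difference of two simplicial complexes, and we give it their relative augmented chain complex over $K$. Thus the members of $\cF$ form a basis, and boundary terms outside $\cF$ are discarded. We grade the homology $H_s(\cF)$ by \emph{cardinality}, so that $H_s=\widetilde H_{s-1}$ for a simplicial complex. Put
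\[
\cF_U=\{W\in\cF:W\subseteq U\},\qquad \cF^F=\{W\in\cF:W\supseteq F\},\qquad u+\cF=\{W+u:W\in\cF\},
\]
the last only when no member contains $u$. For an integer $c$ let
\[
\rho_c(\cF)=\max\{s:H_s(\cF_U)\neq0\text{ for some $U\subseteq V$ with }|U|\leq s+c\},
\]
with $\max\emptyset=-\infty$. This is nondecreasing in $c$ and equals $-\infty$ for $c<0$. We write $\rho(\cF)$ for its value at large $c$.

A subfamily $\cF'\subseteq\cF$ is \emph{closed} if it spans a subcomplex; then $\cF'$ and $\cF\setminus\cF'$ are convex. It is a \emph{summand} if $\cF\setminus\cF'$ is closed as well.

\begin{Lemma}\label{Lem:rho}
Let $\cF'$ be closed in a convex family $\cF$.
\begin{enumerate}
\item $\rho_c(\cF)\leq\max\{\rho_c(\cF'),\rho_c(\cF\setminus\cF')\}$.
\item $\rho_c(\cF')\leq\max\{\rho_c(\cF),\rho_{c-1}(\cF\setminus\cF')-1\}$.
\item If $\cF'$ is a summand, or $\cF'=\cF_U$ for some $U$, then $\rho_c(\cF')\leq\rho_c(\cF)$.
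\item If no member of $\cF$ contains $u$, then $\rho_c(u+\cF)=\rho_c(\cF)+1$.
\item $\rho_c(\cF^{\{u\}})\leq\rho_c(\cF)+1$ for every $u\in V$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The long exact sequences of the pairs $(\cF_U,\cF'_U)$ give (1) and (2), and (3) is clear. For $u\in U$ we have $H_{s+1}((u+\cF)_U)\cong H_s(\cF_{U-u})$ in (4), and an exact sequence $H_s(\cF_U)\to H_s((\cF^{\{u\}})_U)\to H_{s-1}(\cF_{U-u})$ in (5). For $u\notin U$ the families $(u+\cF)_U$ and $(\cF^{\{u\}})_U$ are empty.
\end{proof}

\subsection{Betti numbers}
The Stanley--Reisner complex of $I^{[p]}$ is $\Sigma_p=\{W\subseteq V:\nu(W)<p\}$. Hochster's formula \cite[Chapter~8]{HH} reads $\beta_{i,U}(I^{[p]})=\dim_KH_{|U|-i-1}((\Sigma_p)_U)$. Hence
\begin{equation}\label{Eq:hochster}
\reg_iI^{[p]}=\rho_{i+1}(\Sigma_p)+1\qquad(1\leq p\leq\nu(G),\ i\geq0).
\end{equation}
For $p>\nu(G)$ the complex $\Sigma_p$ is a simplex, and $\rho(\Sigma_p)=0$.

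\section{Sets with prescribed essential vertices}\label{Sec2}

\begin{Definition}
For $p\geq1$ and $v\in N\subseteq V$, let
\[
\cE_p(v,N)=\{W\subseteq V:\ v\in W,\ \nu(W)=p,\ D(W)\cap N=\emptyset\}.
\]
The \emph{profile} of a member $W$ consists of the set $W\cap N$ and the numbers $\nu(W\setminus A)$ for $A\subseteq N$.
\end{Definition}

By Lemma~\ref{Lem:match}(2) this family is convex, and the boundary of $W$ involves exactly the sets $W-w$ with $w\in D(W)$. In particular $\cE_p(v,N')$ is closed in $\cE_p(v,N)$ if $N'\supseteq N$. By Lemma~\ref{Lem:match}(3), the sets $W$ and $W-w$ have the same profile. Therefore \emph{every subfamily defined by a condition on the profile is a summand.}

The family $\cE_p(v,\{v\})$ equals $v+(\Sigma_p\setminus T)$, where $T=\{W:W+v\in\Sigma_p\}$ is a cone with apex $v$. Consequently
\begin{equation}\label{Eq:base}
H_s(\cE_p(v,\{v\})_U)\cong H_{s-1}((\Sigma_p)_U)\qquad\text{whenever }v\in U.
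\end{equation}

\begin{Lemma}\label{Lem:summands}
Let $v\in N$ and $u\notin N$, and put $N^+=N\cup N_G(u)$.
\begin{enumerate}
\item $\cE_p(v,N)\setminus\cE_p(v,N+u)=u+\cS$ for a summand $\cS$ of $\cE_p(v,N^+)_{V-u}$.
\item If $\cC=\cE_p(v,N)_{V-u}\setminus\cE_p(v,N^+)$, then $u+\cC$ is a summand of $\cE_{p+1}(v,N+u)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The members of the difference are the sets $W+u$, with $v\in W\subseteq V-u$, such that $\nu(W)=\nu(W+u)=p$ and $D(W+u)\cap N=\emptyset$. By Lemma~\ref{Lem:match}(1),(2), such a set $W$ belongs to $\cE_p(v,N^+)$.

Conversely, let $W\in\cE_p(v,N^+)_{V-u}$. Then $\nu(W+u)=p$, and $\nu(W-m)=p-1$ for $m\in W\cap N$. By Lemma~\ref{Lem:match}(1) applied to $W-m$, the vertex $m$ is essential in $W+u$ if and only if
\[
\nu(W\setminus\{m,m'\})=p-2\quad\text{for all }m'\in N_G(u)\cap(W-m).
\]
Requiring this for all $m\in W\cap N$ is a condition on the profile of $W$.

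(2) By Lemma~\ref{Lem:match}(1), $u+\cC\subseteq\cE_{p+1}(v,N+u)$. A member $W$ of the latter family lies in $u+\cC$ if and only if $u\in W$ and $\nu(W\setminus\{u,m\})=p-1$ for all $m\in W\cap N$. This is again a condition on the profile.
\end{proof}

The first estimate says that making more vertices essential does not raise the bound coming from \eqref{Eq:base}.

\begin{Proposition}\label{Prop:release}
For all $p\geq1$, $v\in N\subseteq V$ and all integers $c$,
\begin{enumerate}
\item $\rho_c(\cE_p(v,N))\leq\rho_{c+1}(\Sigma_p)+1$;
\item $\rho_c\bigl(\cE_p(v,\{v\})\setminus\cE_p(v,N)\bigr)\leq\rho_{c+1}(\Sigma_p)+2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We use induction on $c$, for all $N$ at once. Both statements are trivial for $c<0$. For $N=\{v\}$, statement (1) follows from \eqref{Eq:base}. For general $N$, Lemma~\ref{Lem:rho}(2) and statement (2) for $c-1$ give
\[
\rho_c(\cE_p(v,N))\leq\max\{\rho_{c+1}(\Sigma_p)+1,\ \rho_c(\Sigma_p)+1\},
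\]
which is (1).

For (2), pass from $\{v\}$ to $N$ by adding one vertex at a time. This filters the difference by closed subfamilies. By Lemma~\ref{Lem:summands}(1), each successive piece is $u+\cS$, where $\cS$ is a summand of some $\cE_p(v,N')_{V-u}$. By (1) and Lemma~\ref{Lem:rho}(3),(4) we have $\rho_c(u+\cS)\leq\rho_{c+1}(\Sigma_p)+2$. Now apply Lemma~\ref{Lem:rho}(1).
\end{proof}

The second estimate bounds the same families in terms of the next squarefree power.

\begin{Proposition}\label{Prop:force}
For all $p\geq1$, $v\in N\subseteq V$ and $c\geq0$,
\[
\rho_c(\cE_p(v,N))\leq\max\{2p,\rho_c(\Sigma_{p+1})\}.
\]
Consequently, $\rho_{c+1}(\Sigma_p)+1\leq\max\{2p,\rho_c(\Sigma_{p+1})\}$.
\end{Proposition}

\begin{proof}
Suppose that $H_s(\cE_p(v,N)_U)\neq0$ with $|U|\leq s+c$ and $s>\max\{2p,\rho_c(\Sigma_{p+1})\}$. Keeping $s$ and $v$ fixed, choose such a pair $(U,N)$ with $|U|$ minimal and, subject to this, with $N$ maximal. All members of $\cE_p(v,V)$ have $2p$ elements, so there is a vertex $u\notin N$. By maximality $H_s(\cE_p(v,N+u)_U)=0$, and hence $u\in U$.

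In the notation of Lemma~\ref{Lem:summands}, the family $\cE_p(v,N)$ is the disjoint union of
\[
\cF_1=\cE_p(v,N+u)^{\{u\}},\qquad \cF_2=\cS\cup(u+\cS),\qquad \cF_3=\cE_p(v,N^+)_{V-u}\setminus\cS,\qquad \cF_4=\cC .
\]
Each union $\cF_1\cup\dots\cup\cF_j$ is closed. Indeed, $\cF_1$, $\cS$ and $\cF_3$ are closed, and the boundary of $W+u\in u+\cS$ involves only $W\in\cS$ and sets containing $u$, which lie in $\cF_1\cup(u+\cS)$. We show that $H_s((\cF_j)_U)=0$ for each $j$, which is a contradiction.

The family $(\cF_1)_U$ is a summand of $\cE_p(v,N+u)_U$, whose $H_s$ vanishes. The chain complex of $(\cF_2)_U$ is the mapping cone of an identity map, so it is acyclic. The family $(\cF_3)_U$ is a summand of $\cE_p(v,N^+)_{U-u}$, whose $H_s$ vanishes by the minimality of $|U|$. Finally, $H_s(\cC_U)\cong H_{s+1}((u+\cC)_U)$. If this were nonzero, Lemma~\ref{Lem:summands}(2) and Proposition~\ref{Prop:release}(1) would give
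\[
s+1\leq\rho_{c-1}(\cE_{p+1}(v,N+u))\leq\rho_c(\Sigma_{p+1})+1,
\]
contrary to the choice of $s$.

The last assertion follows from \eqref{Eq:base}, on choosing $v$ in $U$; the set $U=\emptyset$ contributes only homology in degree $0$.
\end{proof}

\section{The regularity of consecutive squarefree powers}\label{Sec3}

\subsection{The two inequalities}

\begin{Theorem}\label{Thm:steps}
Let $1\leq p<\nu(G)$ and $i\geq0$. Then
\[
\reg_{i+1}I^{[p]}+1\leq\reg_iI^{[p+1]}\leq\reg_iI^{[p]}+2 .
\]
In particular $\reg I^{[p+1]}-\reg I^{[p]}\in\{1,2\}$. Moreover, $\reg I^{[\nu(G)]}=2\nu(G)$.
\end{Theorem}

The upper bound needs two lemmas. The first is the bound on $I^{[p+1]}:x_ax_b$ announced in the introduction.

\begin{Lemma}\label{Lem:colon}
For every edge $e$ of $G$, every $p\geq1$ and every $c$, we have $\rho_c(\Sigma_{p+1}^{\,e})\leq\rho_c(\Sigma_p)+2$.
\end{Lemma}

\begin{proof}
Let $e=\{a,b\}$. Then $\Sigma_{p+1}^{\,e}=a+(b+\Lambda)$, where $\Lambda=\{W\subseteq V\setminus e:\nu(W\cup e)\leq p\}$. Since $e$ is an edge, $\Lambda$ is a subcomplex of $(\Sigma_p)_{V\setminus e}$. Its complement there is
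\[
\cM=\{W\subseteq V\setminus e:\ \nu(W)=p-1,\ \nu(W+b)=p,\ \nu(W+b+a)=p+1\}.
\]
We have $b\in N_G(a)$, and Lemma~\ref{Lem:match}(1) shows that
\[
b+\cM=\bigl(\cE_p(b,\{b\})\setminus\cE_p(b,N_G(a))\bigr)_{V-a}.
\]
Proposition~\ref{Prop:release}(2) therefore gives $\rho_{c-1}(\cM)\leq\rho_c(\Sigma_p)+1$. By Lemma~\ref{Lem:rho}(2),(3) we get $\rho_c(\Lambda)\leq\rho_c(\Sigma_p)$, and Lemma~\ref{Lem:rho}(4) finishes the proof.
\end{proof}

For $F\subseteq V$ and a set $E$ of edges of $G$, let $\Sigma_p(F,E)$ be the family of faces of $\Sigma_p$ that contain $F$ and contain no edge of $E$. For any edge $e$, the family $\Sigma_p(F,E\cup\{e\})$ is closed in $\Sigma_p(F,E)$, with complement $\Sigma_p(F\cup e,E)$.

\begin{Lemma}\label{Lem:edges}
If $1\leq p\leq\nu(G)$ and $c\geq1$, then $\rho_c(\Sigma_p(F,E))\leq\rho_c(\Sigma_p^F)$ for all $F$ and $E$.
\end{Lemma}

\begin{proof}
We first prove that, for every edge $e=\{a,b\}$,
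\begin{equation}\label{Eq:edge}
\rho_c(\Sigma_p^{F\cup e})\leq\rho_c(\Sigma_p^F)+1 .
\end{equation}
By Lemma~\ref{Lem:rho}(5) we may assume that $e\cap F=\emptyset$, and clearly also that $F\cup e\in\Sigma_p$. Let $\Lambda\supseteq\Lambda'\supseteq\Lambda''$ be the links of $F$, $F+a$ and $F\cup e$ in $\Sigma_p$. By Lemma~\ref{Lem:rho}(4) we must show that $\rho_c(\Lambda)\geq s+1$ whenever $H_s(\Lambda''_U)\neq0$, with $U\subseteq V\setminus(F\cup e)$ and $|U|\leq s+c$. Note that
\[
\nu(F\cup W)\leq p-2\qquad\text{for every }W\in\Lambda''.
\]

If $U=\emptyset$, then $s=0$. Every vertex of $V\setminus F$ is a face of $\Lambda$, while $V\setminus F$ is not, because $p\leq\nu(G)$. A minimal nonface of $\Lambda$ thus has at least two elements, and it shows that $\rho_1(\Lambda)\geq1$.

If $v\in U$, then $W+v\in\Lambda$ for all $W\in\Lambda''$, so the composite $H_s(\Lambda''_U)\to H_s(\Lambda'_U)\to H_s(\Lambda_U)$ is zero. One of these two maps is therefore not injective. The exact sequences
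\[
H_{s+1}(\Lambda'_{U+b})\to H_s(\Lambda''_U)\to H_s(\Lambda'_U),\qquad
H_{s+1}(\Lambda_{U+a})\to H_s(\Lambda'_U)\to H_s(\Lambda_U)
\]
give $\rho_c(\Lambda')\geq s+1$ or $\rho_c(\Lambda)\geq s+1$. Since $\rho_c(\Lambda')\leq\rho_c(\Lambda)$ by Lemma~\ref{Lem:rho}(4),(5), we obtain \eqref{Eq:edge}.

Now use induction on $|E|$, for all $F$ at once. By Lemma~\ref{Lem:rho}(2) and \eqref{Eq:edge},
\[
\rho_c(\Sigma_p(F,E\cup\{e\}))\leq\max\{\rho_c(\Sigma_p^F),\ \rho_c(\Sigma_p^{F\cup e})-1\}=\rho_c(\Sigma_p^F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:steps}]
Put $c=i+1$. Since $\rho_c(\Sigma_{p+1})\geq2p+1$, the first inequality follows from Proposition~\ref{Prop:force} and \eqref{Eq:hochster}. The same proposition with $p=\nu(G)$ gives $\reg I^{[\nu(G)]}=2\nu(G)$.

For the second inequality, list the edges of $G$ as $e_1,\dots,e_q$ and put $E_j=\{e_1,\dots,e_j\}$. The subcomplexes $\Sigma_{p+1}(\emptyset,E_j)$ filter $\Sigma_{p+1}$. The smallest of them is $\Sigma_1$, and the successive differences are the families $\Sigma_{p+1}(e_j,E_{j-1})$. By Lemmas~\ref{Lem:edges} and~\ref{Lem:colon},
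\[
\rho_c(\Sigma_{p+1}(e_j,E_{j-1}))\leq\rho_c(\Sigma_{p+1}^{\,e_j})\leq\rho_c(\Sigma_p)+2 .
\]
Also $\Sigma_1=\Sigma_p(\emptyset,E_q)$, so $\rho_c(\Sigma_1)\leq\rho_c(\Sigma_p)$ by Lemma~\ref{Lem:edges}. Lemma~\ref{Lem:rho}(1) now gives $\rho_c(\Sigma_{p+1})\leq\rho_c(\Sigma_p)+2$.
\end{proof}

\begin{Corollary}\label{Coro:persist}
Let $1\leq p\leq q\leq\nu(G)$.
\begin{enumerate}
\item If the resolution of $I^{[p]}$ is linear, or linear for the first $i$ steps, then so is that of $I^{[q]}$.
\item $\reg I+p-1\leq\reg I^{[p]}\leq\min\{\reg I+2p-2,\ \nu(G)+p\}$.
\item If $G$ is gap-free, then $\reg I^{[p]}=\max\{2p,\reg I+p-1\}$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Iterating Theorem~\ref{Thm:steps} gives (1) and (2). For gap-free graphs, \cite[Theorem~1]{D} states that $\reg I^p=\max\{2p,\reg I+p-1\}$. Since $\reg I^{[p]}\leq\reg I^p$ by the restriction lemma (see \cite[Section~1]{EHHM}), part (3) follows from (2).
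\end{proof}

\subsection{All sequences occur}

\begin{Theorem}\label{Thm:sequences}
Let $a_1,\dots,a_\nu$ be integers with $a_\nu=2\nu$ and $a_{p+1}-a_p\in\{1,2\}$ for $p<\nu$. There is a graph $G$ on $2\nu$ vertices, with a perfect matching, such that $\reg I(G)^{[p]}=a_p$ for all $p$ and over every field.
\end{Theorem}

\begin{proof}
We examine two operations on a graph $G$, for $1\leq p\leq\nu(G)$. Let $\Sigma'_p$ denote the complex of the new graph, and let $\Sigma_0$ be the empty family. By Theorem~\ref{Thm:steps}, $\rho(\Sigma_{p-1})+1\leq\rho(\Sigma_p)$.

\emph{Adding a vertex $x$ adjacent to all others preserves $\reg I^{[p]}$.} We have $(\Sigma'_p)_V=\Sigma_p$ and $\Sigma'_p\setminus\Sigma_p=x+\Lambda$. By Lemma~\ref{Lem:match}(1), $\Lambda$ is the union of $\Sigma_{p-1}$ and some sets with $2p-2$ elements. Hence $\rho(x+\Lambda)\leq\max\{\rho(\Sigma_{p-1}),2p-2\}+1\leq\rho(\Sigma_p)$, and $\rho(\Sigma'_p)=\rho(\Sigma_p)$ by Lemma~\ref{Lem:rho}(1),(3).

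\emph{Adding a disjoint edge $e=\{x,y\}$ raises $\reg I^{[p]}$ by one.} The complex $\Sigma'_p(\emptyset,\{e\})$ is the suspension of $\Sigma_p$, so its $\rho$ equals $\rho(\Sigma_p)+1$. This is a lower bound for $\rho(\Sigma'_p)$ by Lemma~\ref{Lem:edges}. It is also an upper bound, because the complementary family $x+(y+\Sigma_{p-1})$ has $\rho$ at most $\rho(\Sigma_p)+1$.

For $\nu=1$ take a single edge, and for $\nu>1$ use induction. If $a_{\nu-1}=2\nu-2$, realize $(a_1,\dots,a_{\nu-1})$ and apply the first operation twice. If $a_{\nu-1}=2\nu-1$, realize $(a_1-1,\dots,a_{\nu-1}-1)$ and apply the second one. In both cases the last regularity is $2\nu$ by Theorem~\ref{Thm:steps}.
\end{proof}

\subsection{The largest shifts}
The next statement contains \cite[Theorems~3.1 and~3.9]{NQT} as the case $i=1$. We record it because it follows quickly, but its ingredients are not new. The bound used in the proof is that of \cite{HS}, and the top homology of $\Sigma_p$ for graphs with a perfect matching was computed by Ghosh and Selvaraja \cite{GS}. Let $\kappa(H)$ be the number of components of a graph $H$.

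\begin{Corollary}\label{Coro:shifts}
For $p\geq1$ and $i\geq0$ we have $\beta_{i,j}(I^{[p]})=0$ if $j>2p+2i$, and
\[
\beta_{i,2p+2i}(I^{[p]})=\sum_H\binom{\kappa(H)-1}{i},
\]
where $H$ runs over the induced subgraphs on $2p+2i$ vertices that have a perfect matching.
\end{Corollary}

\begin{proof}
If $\beta_{i,U}(I^{[p]})\neq0$, Corollary~\ref{Coro:persist}(2) for $G_U$ gives $|U|-i\leq\nu(U)+p$. So $|U|\leq2p+2i$, and equality forces $G_U$ to have a perfect matching $M$. Assume this, and let $i\geq1$, the case $i=0$ being clear.

By Alexander duality, $\beta_{i,U}(I^{[p]})=\dim_KH_i(\Theta)$ for $\Theta=\{T\subseteq U:\nu(U\setminus T)\geq p\}$. This complex contains all $i$-subsets of $U$. Its cycles of degree $i$ thus form $\bigwedge^iL$, where $L\subset K^U$ is spanned by the differences of vertices. Let $L'\subseteq L$ be spanned by the differences of vertices in the same component of $G_U$. It suffices to show that the boundaries form $L'\wedge\bigwedge^{i-1}L$, since $\dim L/L'=\kappa(G_U)-1$.

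Deleting $i+1$ vertices from distinct components lowers $\nu$ by $i+1$. Hence every $(i+1)$-set in $\Theta$ has two vertices in one component, which gives one inclusion. Conversely, call $\{x,y\}$ \emph{good} if $U\setminus\{x,y\}$ has a perfect matching. All $(i+1)$-sets containing a good pair lie in $\Theta$, and their boundaries span $(x-y)\wedge\bigwedge^{i-1}L$. The edges of $M$ are good, and so is $\{b,b'\}$ whenever $\{a,b\},\{a',b'\}\in M$ are distinct and $\{a,a'\}$ is an edge. So the good pairs connect each component, and their differences span $L'$.
\end{proof}

\section{Complements of triangle-free graphs}\label{Sec4}

Let $G$ be the complement of a triangle-free graph $\Delta$ on $n$ vertices, and let $2\leq p\leq\nu(G)$. For a nonempty set $B$, let $\Gamma(B)$ be the set of its common neighbours in $\Delta$. Condition \Bp\ says that $\Delta$ has no subgraph $K_{2j,\,2p+2-2j}$ with $1\leq j\leq p$. Such a subgraph is automatically induced.

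For $a,b\geq1$ let $\cZ_{a,b}(\Delta)$ be the space of sums
\[
z=\sum z_{A,B}\,[A]\otimes[B]\qquad(|A|=a,\ |B|=b,\ A\subseteq\Gamma(B))
\]
such that $\sum_Az_{A,B}[A]$ is a reduced cycle for every $B$, and $\sum_Bz_{A,B}[B]$ is a reduced cycle for every $A$. We use the following results, in which $\Nb(\Delta)$ is the neighbourhood complex.

\begin{Theorem}[{\cite[Corollary~3.3 and Section~4]{NQT}}]\label{Thm:NQT}
\leavevmode
\begin{enumerate}
\item $I^{[p]}$ is linearly related if and only if \Bp\ holds. It has a linear resolution if and only if, in addition, $\widetilde H_{2p-1}(\Nb(\Delta);K)=0$. Always $\reg I^{[p]}\leq2p+1$.
\item Under \Bp, for all odd $a,b$ with $a+b=2p$ there are isomorphisms $\cZ_{a,b}(\Delta)\cong\widetilde H_{2p-1}(\Nb(\Delta);K)$, compatible with inclusions of induced subgraphs.
\item $H_{2p}(\Sigma_p)$ is isomorphic to the direct sum of the spaces $\cZ_{a,b}(\Delta)$ with $a<b$ odd and $a+b=2p$ and, if $p$ is odd, of the subspace of $\cZ_{p,p}(\Delta)$ fixed by $\tau\colon[A]\otimes[B]\mapsto-[B]\otimes[A]$. For $\Delta=Cr(2p+1)$ it has dimension $p$.
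\end{enumerate}
\end{Theorem}

Our new observation is that \Bp\ makes these cycles locally rigid.

\begin{Lemma}\label{Lem:rigid}
Assume \Bp. Let $a,b$ be odd with $a+b=2p$ and $b\geq3$, let $z\in\cZ_{a,b}(\Delta)$, and let $z_{A,B}\neq0$.
\begin{enumerate}
\item $|\Gamma(B)|=a+1$, and $z_{A',B}\neq0$ for every $a$-subset $A'$ of $\Gamma(B)$.
\item For each $y\in B$ there is exactly one $B'\neq B$ with $B-y\subset B'$ and $z_{A,B'}\neq0$. Moreover, $\Gamma(B)\cap\Gamma(B')=A$ and $\Gamma(B)\cup\Gamma(B')=\Gamma(B-y)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The cycle condition for fixed $A$ shows that some $B'$ as in (2) exists. The cycle conditions for fixed $B$ and fixed $B'$ show that $\Gamma(B)$ and $\Gamma(B')$ have at least $a+1$ elements. Their intersection is $A$, since there is no $K_{a+1,b+1}$. Both lie in $\Gamma(B-y)$, which has at most $a+2$ elements, since there is no $K_{a+3,b-1}$. So both have exactly $a+1$ elements, and their union is $\Gamma(B-y)$. A second choice of $B'$ would give a further element of $\Gamma(B-y)$. Finally, a nonzero cycle of $a$-subsets of an $(a+1)$-set involves all of them.
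\end{proof}

\begin{Theorem}\label{Thm:crown}
Let $p\geq3$, assume \Bp, and let $t$ be the number of induced subgraphs of $\Delta$ isomorphic to $Cr(2p+1)$. Then, over every field and for all $i$,
\[
\beta_{i,i+2p+1}(I^{[p]})=p\,t\binom{n-4p-2}{i-2p-1},
\]
where the right side is $0$ if $t=0$ or $i\leq2p$. In particular, Theorem~\ref{B}(a) holds.
\end{Theorem}

\begin{proof}
Take $a=3$ and $b=2p-3$. Both are at least $3$, so Lemma~\ref{Lem:rigid} also applies with the two factors exchanged. Let $z\in\cZ_{a,b}(\Delta)$ and $z_{A,B}\neq0$. We first show that $A\cup B$ lies in an induced crown.

Write $\Gamma(B)=A+x_0$ and $\Gamma(A)=B+y_0$. The vertices $x_0$ and $y_0$ are not adjacent, as there is no $K_{a+1,b+1}$. By Lemma~\ref{Lem:rigid}, for $y\in B$ and $x\in A$ there are vertices $y^*$ and $x^*$ with
\[
\Gamma(B-y+y_0)=A+y^*,\qquad\Gamma(B-y)=A+x_0+y^*,\qquad\Gamma(A-x+x_0)=B+x^*,
\]
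where $y^*$ is not adjacent to $y$, and $x^*$ is not adjacent to $x$. Applying Lemma~\ref{Lem:rigid}(1) in each factor in turn, we see that $z$ is nonzero at $(A-x+x_0,B)$ and then at $(A-x+x_0,\,B-y+x^*)$. Hence $\Gamma(B-y+x^*)$ consists of $a+1$ of the $a+2$ elements of $\Gamma(B-y)$. It omits $x$, so it contains $y^*$. Thus $x^*$ is adjacent to $y^*$. Consider the two lists
\[
X:\ \ x\ (x\in A),\quad x_0,\quad y^*\ (y\in B);\qquad\qquad Y:\ \ x^*\ (x\in A),\quad y_0,\quad y\ (y\in B).
\]
Each has $2p+1$ entries, and we have shown that an entry of $X$ is adjacent to an entry of $Y$ exactly when their positions differ. So the entries of each list are distinct. Any two entries of one list have a common neighbour, so both lists are independent, and hence disjoint. They induce $Cr(2p+1)$.

Next, let $(A,B)$ be any pair of sizes $a,b$ with $A\subseteq\Gamma(B)$ inside an induced crown $C\cong Cr(2p+1)$. Each set $B-y$ has $a+2$ common neighbours in $C$, and by \Bp\ it has no others. The symmetric statement holds for each $A-x$. Hence the vertex set of $C$ is the union of the sets $\Gamma(B-y)$ and $\Gamma(A-x)$. So $C$ is determined by $(A,B)$ and contains $\Gamma(A)\cup\Gamma(B)$. It follows that the part of $z$ supported on $C$ satisfies the cycle conditions, and that
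\[
\cZ_{a,b}(\Delta)=\bigoplus_C\cZ_{a,b}(C),
\]
the sum being over the induced crowns $Cr(2p+1)$. By Theorem~\ref{Thm:NQT}(2), the same decomposition holds for all odd $a,b$ with $a+b=2p$. For $a=b$ it is preserved by $\tau$. Theorem~\ref{Thm:NQT}(3) now gives $\dim_KH_{2p}(\Sigma_p)=pt$.

This argument applies to every induced subgraph of $\Delta$. Each crown lies in $\binom{n-4p-2}{i-2p-1}$ vertex sets of size $i+2p+1$, so Hochster's formula gives the stated Betti numbers. Theorem~\ref{B}(a) follows from this and Theorem~\ref{Thm:NQT}(1).
\end{proof}

For $p=2$ the lemma applies in only one factor, but this is enough to control the characteristic.

\begin{Theorem}\label{Thm:char}
If $I^{[2]}$ has no linear resolution over some field $K$ of characteristic different from $2$, then it has no linear resolution over any field.
\end{Theorem}

\begin{proof}
By Theorem~\ref{Thm:NQT} we may assume (B$_2$), and then there is a nonzero $z\in\cZ_{1,3}(\Delta)$ over $K$. Scale $z$ so that some coefficient is $1$. The equations defining $\cZ_{1,3}(\Delta)$ have coefficients $\pm1$, and by Lemma~\ref{Lem:rigid} each involves either none or exactly two of the nonzero coefficients of $z$. These two agree up to sign. Keep the coefficients of $z$ equal to $\pm1$, regard them as integers, and replace the others by $0$. Since $2\neq0$ in $K$, every equation now holds in $\mathbb Z$. Thus $\cZ_{1,3}(\Delta)\neq0$ over every field, and Theorem~\ref{Thm:NQT} applies.
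\end{proof}

The characteristic $2$ can indeed be exceptional, by \cite[Theorem~5.7]{NQT}.

\section{The linearity threshold and open questions}\label{Sec5}

By Corollary~\ref{Coro:persist}, every graph with an edge has a threshold $\lambda(G)$, possibly depending on $K$, such that a nonzero $I^{[p]}$ has a linear resolution exactly when $p\geq\lambda(G)$. Let $\mu(G)$ be the largest matching number of a disconnected induced subgraph with a perfect matching, or $0$ if there is none. Corollaries~\ref{Coro:persist}(2) and~\ref{Coro:shifts} give
\[
\lambda(G)\geq\max\{\mu(G),\ \reg I(G)-1\}.
\]
We have not determined $\lambda(G)$ for arbitrary graphs, and we could neither prove nor disprove the following.

\begin{Question}
Is $\lambda(G)\leq\max\{\mu(G)+1,\ \reg I(G)-1\}$ for every graph $G$?
\end{Question}

The answer is positive for gap-free graphs by Corollary~\ref{Coro:persist}(3), and for complements of triangle-free graphs by \cite[Corollary~4.25]{NQT}. The $7$-cycle shows that $\mu(G)+1$ cannot be replaced by $\mu(G)$; see \cite[Section~3]{EHHM}.

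Corollary~\ref{Coro:persist}(1) shows that the number of linear steps never decreases with $p$. In analogy with the conjecture of \cite{BHZ} for ordinary powers, one may ask for more.

\begin{Question}
If $I^{[p]}$ is linearly related but has no linear resolution, does the resolution of $I^{[p+1]}$ have strictly more linear steps?
\end{Question}

\end{document}
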